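\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\head}[1]{\par\vspace{0.3cm}\noindent{\bf #1}\ }

\begin{document}

\title{HAMILTONIAN EQUATIONS IN $\R^3$\\ NEAR IRREGULAR POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smooth Poisson structures in $\R^3$ are studied near their zeros. A structure is called tame if its entries are controlled by analytic functions. Its irregular set may then contain curves and surfaces with arbitrary analytic singularities. A tame structure is shown to have the form $\mu\nabla\Psi$, with $\mu\neq0$, if and only if it has this form to infinite order along the irregular set and no closed curve is transversal to its leaves. For a large subclass the first condition is reduced to Taylor series, and also to the existence of a suitable compatible structure. Examples show that the hypotheses cannot be omitted.
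\end{abstract}

\section*{1. Introduction.}

Three dimensional systems are a natural testing ground for Hamiltonian methods, because their Poisson matrices have three independent entries tied by only one equation. Large families of solutions of this equation are known \cite{HB}. Ay, G\"urses and Zheltukhin \cite{AGZ} showed that, near a point where the matrix does not vanish, every solution is expressed by two functions (see \cite{GGZ} for higher dimensions). They verified that the expression persists at certain zeros of the known families, and left its validity near other zeros open. Here we give necessary and sufficient conditions for it, in a class of smooth structures whose zeros need not be isolated or nondegenerate.

We first fix the notation. Smooth means $C^\infty$. To a smooth skew-symmetric matrix $J$ with $J_{12}=u$, $J_{31}=v$, $J_{23}=w$ we attach the form $\omega=w\,dx_1+v\,dx_2+u\,dx_3$. The Jacobi equation is
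\begin{equation}\label{jac}
\omega\wedge d\omega=0,
\end{equation}
and the solution of \cite{AGZ} is
\begin{equation}\label{gen}
J^{ij}=\mu\,\epsilon^{ijk}\partial_k\Psi,\qquad\mbox{that is,}\qquad \omega=\mu\,d\Psi .
\end{equation}
The {\it irregular set} $Z$ is the zero set of $\omega$, and we assume $0\in Z$. Outside $Z$ the equation $\omega=0$ defines a foliation, whose leaves are the symplectic leaves of $J$.

For holomorphic $\omega$ the problem is well understood. Malgrange \cite{Mal} proved (\ref{gen}) when $Z$ has complex codimension three, and also in codimension two when a formal solution exists. Mattei and Moussu \cite{MM} gave a topological criterion for a holomorphic first integral. For smooth $\omega$ the closest results are those of Moussu, on zeros of finite multiplicity. He proved that a formal solution exists there, obtained smooth solutions under conditions on the linear part \cite{Mou1}, and later studied the smooth classification by means of holonomy \cite{Mou2}. Nondegenerate zeros are treated further in \cite{DZ,Zei}. A zero of finite multiplicity is isolated even over the complex numbers, whereas many examples in \cite{AGZ} vanish on lines or planes. The smooth results known to us for such zeros concern special types: points with $d\omega\ne0$ \cite{Kup}, forms with a regular homogeneous leading part \cite{CL}, and forms tangent to commutative actions \cite{CeL}.

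We consider {\it tame} structures (Definition 1). They include all analytic structures, all their perturbations that are flat along $Z$, and all smooth structures with an isolated zero at which $|\omega|\ge c|x|^N$. Theorem 1 states that a tame structure has the form (\ref{gen}), with smooth $\mu,\Psi$ and $\mu(0)\neq0$, if and only if
\begin{itemize}
\item[(I)] there are smooth $\mu_0,\Psi_0$, with $\mu_0(0)\ne0$, such that $\omega-\mu_0\,d\Psi_0$ vanishes to infinite order on $Z$ near the origin;
\item[(II)] some neighborhood of the origin contains no closed transversal, that is, no closed curve $\gamma$ with $\omega(\dot\gamma)>0$ everywhere.
\end{itemize}
No assumption is made on the dimension of $Z$, on its singularities, or on the leading terms of $\omega$. Theorem 2 reduces (I) to a condition on Taylor series when the entries of $J$ generate an analytic ideal without common factor. In Section 3 we replace that condition by the existence of a compatible structure. Examples are collected in Section 4 and in a table.

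\section*{2. The General Solution.}

A function or form is {\it flat} on a set if it vanishes there with all its derivatives. We write $d_Z$ for the distance to $Z$, and $a\asymp b$ if $a/b$ lies between two positive constants. Neighborhoods of the origin are shrunk without mention.

\head{Definition 1.}{\it $J$ is tame if, in some smooth coordinates centered at the origin, there are real analytic functions $g=(g_1,g_2,\dots)$, finite in number and not all zero, such that $u,v,w$ are combinations of the $g_i$ with smooth coefficients and $|g|\le C|\omega|$.}

\vspace{0.3cm}

We work in such coordinates. This is harmless, since under a change of coordinates $\omega$ transforms as a 1-form up to a nonvanishing factor. Then $|\omega|\asymp|g|$ and $Z=\{g=0\}$.

\head{Example 1.}A nonzero analytic structure is tame, with $g=(u,v,w)$. If $|\omega|\geq c|x|^N$, take for $g$ the Taylor polynomials of $u,v,w$ of degree $N$ and the monomials of degree $N+1$. If $\omega$ vanishes to order $m$ on the $x_3$-axis and $|\omega|\ge c(|x_1|+|x_2|)^m$, take the monomials of degree $m$ in $x_1,x_2$. Adding a term flat on $Z$ preserves tameness.

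\vspace{0.3cm}

Besides the extension theorems of Borel and Whitney, we use the following facts.
\begin{itemize}
\item[(F1)] If $a,b$ are continuous subanalytic functions on a compact subanalytic set, and $b$ vanishes wherever $a$ does, then $|a|\ge c|b|^N$ for some $c,N>0$. Points $p,q$ of a compact connected subanalytic set are joined in it by a piecewise smooth arc of length at most $C|p-q|^\theta$, with a fixed $\theta>0$ \cite[\S6]{BM}.
\item[(F2)] A globally subanalytic function of $r>0$ is $O(r^{-M})$ as $r\to0$, for some $M$. A continuous globally subanalytic function on any set is a trivial fibration over $(0,\varepsilon]$ for small $\varepsilon$, and its fibers have finitely many components \cite{DM}.
\item[(F3)] If $k$ is analytic and $k(p)=0$, then $|k(x)|\le C|x-p|\,|\nabla k(x)|$ near $p$ \cite{BL}.
\item[(F4)] A smooth vector function on an open set is a smooth combination of finitely many given analytic ones if it is a formal combination of them at every point. Every smooth germ solving a homogeneous linear algebraic system with analytic coefficients is a smooth combination of analytic solutions \cite[Ch.~VI]{Mal2}.
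\item[(F5)] The integral closure of a coherent analytic ideal $(g)$ is coherent, commutes with passage to formal series, and consists of functions that are $O(|g|)$. A formal series without constant term is integral over the ideal of its partial derivatives \cite{LT,HS}.
\end{itemize}
By (F1), $|g|$ is bounded below by a power of $d_Z$. So a function flat on $Z$ stays smooth and flat after division by $\rho=|g|^2$, or by any smooth function comparable to $\rho$. In particular it is a smooth combination of the $g_i$.

In Lemmas 1--3 we assume that $J$ is tame and satisfies (I). Dividing $\omega$ by $\mu_0$, we may write
\begin{equation}\label{app}
\omega=d\Psi+\eta,\qquad \eta\ \mbox{flat on}\ Z,\qquad \Psi(0)=0 .
\end{equation}
Then $|\nabla\Psi|\asymp|g|$. Also $\Psi=0$ on $Z$, since $d\Psi=0$ along arcs in $Z$. We fix $N\geq1$ with $|\nabla\Psi|\ge d_Z^N$.

The first two lemmas compare $\Psi$ with an analytic function. They use the idea of the primitive ideal \cite{Pel} and the vector field of Kuo \cite{Kuo}.

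\head{Lemma 1.}{\it $\Psi$ is a finite sum $\sum y_jk_j$, where the $y_j$ are smooth, the $k_j$ are analytic, and $|k_j|+|\nabla k_j|\le C|g|$.}

\head{Proof.}Let the analytic functions $g'_i$ generate the integral closure of $(g)$ at all points near the origin. At a point of $Z$ the Taylor series of $\Psi$ has no constant term, and its partial derivatives lie in $(g)$ by (\ref{app}). By (F5) this series lies in $(g')$. By (F4), $\Psi=\sum c_ig'_i$ with smooth $c_i$. The coefficients of $d\Psi=\omega-\eta$ also lie in $(g')$, so
$$
\sum c_i\,dg'_i=\sum g'_i\,\beta_i
$$
for some smooth 1-forms $\beta_i$. This is a linear system for $(c,\beta)$ with analytic coefficients. Hence $(c,\beta)=\sum y_j(c^j,\beta^j)$, with analytic solutions $(c^j,\beta^j)$ and smooth $y_j$. Put $k_j=\sum_ic^j_ig'_i$. Then $\Psi=\sum y_jk_j$. Both $k_j$ and its derivatives lie in $(g')$, so they are $O(|g|)$. $\Box$

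\vspace{0.3cm}

Let $\kappa$ be the greatest common divisor of the germs $g_i$, and $s$ the product of its distinct prime factors ($s=1$ if $\kappa$ is a unit). Put
$$
Y=\{0\}\cup\{g/\kappa=0\}\cup\{s=0,\ \nabla s=0\}.
$$
This is an analytic subset of $Z$ of dimension at most one. We write $d_Y$ for the distance to it. Near a point of $Z\setminus Y$, the set $Z$ is the smooth surface $s=0$, and $|g|\asymp|s|^m$ for some $m\geq1$. By Lemma 1, near such a point
\begin{equation}\label{kj}
k_j=s^{m+1}\tilde k_j,\qquad \tilde k_j\ \mbox{analytic}.
\end{equation}

\head{Lemma 2.}{\it {\bf a.} There are an analytic function $f$ and a homeomorphism $\varphi$ between neighborhoods of the origin, equal to the identity on $Z$, with $\Psi\circ\varphi=f$ and $d_Y\circ\varphi\asymp d_Y$.

\noindent{\bf b.} There are $c>0$ and $M\geq1$ such that $d_Z\ge c\,d_Y^M$ on $\{\Psi=0\}\setminus Z$.}

\head{Proof.}{\bf a.} A small sphere $|x|=r$ meets $Y$ transversally in finitely many points. Near such a point $p$ we have $d_Y(x)\ge c|x-p|$ on the sphere. By (F3) and Lemma 1, the quotient $|k_j|/(d_Y|g|)$ is therefore bounded on the sphere minus $Z$. Its supremum is a globally subanalytic function of $r$. By (F2) there is an integer $n\ge1$ with
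$$
|x|^{n}|k_j|\le C\,d_Y\,|g| .
$$
Let $P_j$ be the Taylor polynomial of $y_j$ of degree $n$. Put $f=\sum P_jk_j$ and $R=\Psi-f$. Then
$$
|R|\le C\,d_Y|g|,\qquad |\nabla R|\le C|x|\,|g| .
$$
Thus $f_\sigma=f+\sigma R$ satisfies $|\nabla f_\sigma|\asymp|g|$ uniformly for $0\le\sigma\le1$. Define
$$
\xi_\sigma=-R\,\frac{\nabla f_\sigma}{|\nabla f_\sigma|^2}
$$
outside $Z$, and $\xi_\sigma=0$ on $Z$. We have $|\xi_\sigma|\le Cd_Y$. Near each point of $Z\setminus Y$ we also have $|\xi_\sigma|\le C|s|$, by (\ref{kj}). So $\xi_\sigma$ is continuous, $d_Y$ changes by a bounded factor along its trajectories, and no trajectory enters or leaves $Z$. As $\xi_\sigma$ is smooth outside $Z$, trajectories are unique and the flow consists of homeomorphisms. The value $f_\sigma(x(\sigma))$ is constant along a trajectory, so the time-one map is the required $\varphi$.

{\bf b.} By (F3) at the origin, $|k_j|\le C|x|\,|g|$. Hence $|\sum y_j\nabla k_j|=|\nabla\Psi-\sum k_j\nabla y_j|\ge c|g|$. If $\Psi(x)=0$ and $x\notin Z$, then $(x,y(x))$ lies in the bounded subanalytic set
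$$
S=\Big\{(x,y):\ |x|\le r_0,\ |y|\le C,\ x\notin Z,\ \sum y_jk_j(x)=0,\ \Big|\sum y_j\nabla k_j(x)\Big|\ge c|g(x)|\Big\}.
$$
Near a point of $Z\setminus Y$, a point of $S$ satisfies $\sum y_j\tilde k_j=0$ by (\ref{kj}), and so $\sum y_j\nabla k_j=O(|s|\,|g|)$. This contradicts the last inequality when $s$ is small. Thus on the closure of $S$ the function $d_Y$ vanishes wherever $d_Z$ does, and (F1) applies. $\Box$

\vspace{0.3cm}

Next we estimate the transport along the leaves. For $q\notin Z$, consider the line through $q$ with direction $\nabla\Psi(q)$. Within distance $3d_Z(q)^{N+1}$ of $q$ the function $\Psi$ is strictly monotone on this line, and the line is transversal to the leaves. Let $T_q(t)$ be the point of this segment at which $\Psi=t$.

We shall deal with families of data depending on a small number $\delta$. A function in such a family is {\it negligible} if each of its derivatives, including the one of order zero, is $O(\delta^l)$ for every $l$, uniformly over the family. Put
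$$
r=\delta^{N+1},\qquad \tau=\delta^{2N+2}.
$$

\head{Lemma 3.}{\it Let $\Sigma$ be a connected set near the origin on which $d_Z\ge\delta$ and $|\Psi-t_0|\le\tau$. Let $\eta$ be negligible on the $3r$-neighborhood of $\Sigma$. If $\delta$ is small, then for any $q,q_*\in\Sigma$ there is a smooth function $G$ on
$$
\{x:\ |x-q|<r,\ |\Psi(x)-t_0|\le2\tau\}
$$
such that $x$ and $T_{q_*}(G(x))$ lie on the same leaf, and $G-\Psi$ is negligible.}

\head{Proof.}On the ball of radius $3r$ about $q$, the gradient of $\Psi$ differs from $\nabla\Psi(q)$ by $O(r)$. This is small compared with $|\nabla\Psi(q)|\ge\delta^N$. So we can use as coordinates $t=\Psi$ and the projection $z$ of $x-q$ to the plane normal to $\nabla\Psi(q)$. Each derivative of the inverse map is bounded by a negative power of $\delta$. The leaves are given by $dt=\beta_1dz_1+\beta_2dz_2$, with negligible $\beta_1,\beta_2$. Solve this equation over the segment from $z(x)$ to $0$. This joins any $x$ with $|x-q|<r$, inside its leaf, to a point $T_q(G_q(x))$. Gronwall's inequality for the equation and its variational equations shows that $G_q-\Psi$ is negligible.

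Let $q,q'\in\Sigma$ and $|q-q'|\le r/2$. For $|t-t_0|\le3\tau$ we have $|T_q(t)-q|\le8\tau\delta^{-N}<r/2$. Hence the transition map $G_{q'}\circ T_q$ is defined on this interval, and differs from the identity by a negligible function.

A maximal $r/8$-separated subset of $\Sigma$ has $O(r^{-3})$ points. Since $\Sigma$ is connected, $q$ is joined to $q_*$ by a chain of $O(r^{-3})$ points of $\Sigma$ with steps at most $r/2$. If $m$ maps are $\varepsilon$-close to the identity in $C^n$ and $m\varepsilon$ is small, their composition is $O(m\varepsilon)$-close to it. So the composition of the transition maps along the chain is defined for $|t-t_0|\le5\tau/2$, and differs from the identity by a negligible function. Composing it with $G_q$ gives $G$. $\Box$

\head{Theorem 1.}{\it A tame Poisson structure has the form (\ref{gen}) near the origin, with smooth $\mu,\Psi$ and $\mu(0)\ne0$, if and only if it satisfies (I) and (II). In that case $\mu$ and $\Psi$ can be chosen so that $\mu-\mu_0$ and $\Psi-\Psi_0$ are flat on $Z$.}

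\head{Proof.}If (\ref{gen}) holds, then (I) is clear. Also $\Psi$ is strictly monotone along any transversal curve, which gives (II).

Conversely, assume (\ref{app}) and (II). Leaves are taken in the neighborhood given by (II). We use (II) through a standard consequence: {\it a leaf meets a transversal segment at most once.} Indeed, orient the segment by $\omega$, and let a path $\gamma(\sigma)$ in a leaf go from a higher point of the segment to a lower one. Choose a vector field $X$ with $\omega(X)=1$ that is tangent to the segment. For large $\Lambda$ and then small $\varepsilon$, the path $\gamma+\varepsilon e^{\Lambda\sigma}X(\gamma)$ is positively transversal. Closing it along the segment and rounding the corners gives a closed transversal.

Fix a smooth function $\chi$ with values in $[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. We correct $\Psi$ first near its zero level and then on the other levels.

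\vspace{0.2cm}
\noindent{\it Step 1. The zero level.} Take $f,\varphi$ from Lemma 2, and a small closed ball $B$ about the origin. By (F2), for small $\varepsilon$,
$$
\{x\in B\setminus Z:\ f=0,\ d_Y\le\varepsilon\}\cong L\times(0,\varepsilon],
$$
where the second coordinate is $d_Y$, and $L$ has finitely many components $L_i$. We call the sets $\varphi(L_i\times(0,\varepsilon])$ {\it sheets}. They are open and closed in their union, which contains all points of $\{\Psi=0\}\setminus Z$ near the origin.

Fix a sheet, put $\Sigma_n=\varphi(L_i\times[2^{-n-1},2^{-n}])$, and choose $q_n\in\varphi(L_i\times\{2^{-n}\})$. By Lemma 2,
\begin{equation}\label{scale}
c\,2^{-Mn}\le d_Z\le C\,2^{-n}\qquad\mbox{on }\Sigma_n .
\end{equation}
Since $\eta$ is flat on $Z$, Lemma 3 applies to $\Sigma_n$ for all $n\ge n_0$, with $t_0=0$ and $\delta_n=2^{-(M+1)n}$. Denote the corresponding $r,\tau$ by $r_n,\tau_n$, and put $I_n=[-2\tau_n,2\tau_n]$. We obtain functions $h_n$ on $I_n$, with $h_n-{\rm id}$ negligible, such that $T_{q_{n+1}}(t)$ and $T_{q_n}(h_n(t))$ lie on the same leaf.

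If $n_0$ is large, $h_n$ maps $I_{n+1}$ into $I_n$. So we can define
$$
K_n=h_{n_0}\circ\dots\circ h_{n-1}:\ I_n\to I_{n_0}.
$$
The series $\sum\|h_n-{\rm id}\|_{C^j}$ converges for every $j$. Hence each derivative of $K_n$ is bounded independently of $n$, and $K_n'\ge\frac12$ if $n_0$ is large. Moreover $K_{n+1}-K_n=K_n\circ h_n-K_n$ is negligible on $I_{n+1}$. Thus $K_n^{(j)}(0)$ tends to a limit, with an error $O(\delta_n^l)$ for every $l$. By Borel's theorem there is an increasing diffeomorphism $K$ of $\R$ having these limits as its derivatives at $0$. The interval $I_n$ has length $4\delta_n^{2N+2}$, so Taylor's formula shows that $K_n-K$ is negligible on it. Therefore
\begin{equation}\label{K}
K^{-1}\circ K_n-{\rm id}\quad\mbox{is negligible on } I_n .
\end{equation}

Let $W$ be the set of points $x\notin Z$ near the origin with $|\Psi(x)|<\rho(x)^\nu$. Here $\nu$ is a large integer depending on $M$ and $N$. For $x\in W$ the point $q=T_x(0)$ is defined, depends continuously on $x$, and satisfies $|x-q|\le Cd_Z(x)^{2\nu-N}$. It belongs to a sheet, which is locally independent of $x$, and to one of the sets $\Sigma_n$ of that sheet. The estimate (\ref{scale}) then holds at $x$ too, with other constants. For large $\nu$ it gives $|x-q|<r_n$ and $|\Psi(x)|<\tau_n$.

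Apply Lemma 3 with $q_*=q_n$. It shows that the leaf through any $x'$ near $x$ meets the segment $T_{q_{n_0}}(I_{n_0})$ at the parameter $K_n(G(x'))$. By (II) this is the only intersection. So
$$
\Gamma=K^{-1}\circ K_n\circ G
$$
does not depend on the choices of $n$ and $G$. It is a smooth function on $W$, and $\omega\wedge d\Gamma=0$. By Lemma 3, (\ref{scale}) and (\ref{K}), every derivative of $\Gamma-\Psi$ is $O(d_Z^l)$ for every $l$. Put
$$
\Psi_1=\Psi+\chi(\Psi/\rho^\nu)\,(\Gamma-\Psi)\ \mbox{ on } W,\qquad \Psi_1=\Psi\ \mbox{ elsewhere}.
$$
Then $\Psi_1$ is smooth, $\Psi_1-\Psi$ is flat on $Z$, and $\omega\wedge d\Psi_1=0$ wherever $|\Psi_1|<\rho^\nu/4$.

Let $\lambda=\langle\omega,d\Psi_1\rangle/|d\Psi_1|^2$. Then $\lambda-1$ is flat on $Z$, and so is $\eta_1=\omega/\lambda-d\Psi_1$. The form $\eta_1$ vanishes where $|\Psi_1|<\rho^\nu/4$. At the remaining points $d_Z$ is bounded by a positive power of $|\Psi_1|$. Consequently
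\begin{equation}\label{eta1}
\partial^\alpha\eta_1=O(|\Psi_1|^l)\qquad\mbox{for all }\alpha,\ l .
\end{equation}

\vspace{0.2cm}
\noindent{\it Step 2. The other levels.} The decomposition $\omega/\lambda=d\Psi_1+\eta_1$ is again of type (\ref{app}), so Lemmas 2 and 3 apply to it, after increasing $N$ if necessary. By Lemma 2 and (F2), there are a compact neighborhood $V$ of the origin and $t_1>0$ such that $\Psi_1$ is a trivial fibration of $V\cap\{0<\Psi_1\le t_1\}$ over $(0,t_1]$. Let $C_+$ be one of the finitely many components of this set.

Define $\delta_n=t_n/2$, $\tau_n=\delta_n^{2N+2}$ and $t_{n+1}=t_n-\tau_n/4$. The numbers $t_n$ decrease to zero. For $n\geq n_0$, with $n_0$ large, the set
$$
\Sigma_n=C_+\cap\{|\Psi_1-t_n|\le\tau_n\}
$$
is connected. On it $d_Z\ge\delta_n$, because $|\Psi_1|\le Cd_Z^2$. By (\ref{eta1}), $\eta_1$ is negligible near it. Choose $q_n\in\Sigma_n$. By Lemma 3 and (II), the leaf through a point $x\in\Sigma_n$ meets the segment $T_{q_n}([t_n-3\tau_n,t_n+3\tau_n])$ exactly once, say at the parameter $G_n(x)$. In the interior of $\Sigma_n$ the function $G_n$ is smooth, $\omega\wedge dG_n=0$, and $G_n-\Psi_1$ is negligible.

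The function $\chi_n=\chi\big(2(G_n-t_n)/\tau_n\big)$ vanishes where $|\Psi_1-t_n|\ge3\tau_n/4$. We extend it by zero to $C_+$. At a point of $C_+$ near the origin only a bounded number of the $\chi_n$ are nonzero, and at least one equals $1$. Put
$$
\Psi_2=\frac{\sum\chi_nG_n}{\sum\chi_n}=\Psi_1+\frac{\sum\chi_n\,(G_n-\Psi_1)}{\sum\chi_n}.
$$
Each $\chi_n$ is a function of $G_n$, so $\omega\wedge d\Psi_2=0$. The derivatives of $\chi_n$ are bounded by negative powers of $\delta_n$. So every derivative of $\Psi_2-\Psi_1$ is $O(|\Psi_1|^l)$ for every $l$.

We do the same on all components of $\{\Psi_1>0\}$ and $\{\Psi_1<0\}$, and put $\Psi_2=0$ where $\Psi_1=0$. Then $\Psi_2$ is smooth near the origin, and $\Psi_2-\Psi_1$ is flat on $\{\Psi_1=0\}$, which contains $Z$. The equation $\omega\wedge d\Psi_2=0$ holds on a dense set, hence everywhere. Finally $\omega=\mu\,d\Psi_2$ with $\mu=\langle\omega,d\Psi_2\rangle/|d\Psi_2|^2$. Since $\omega-d\Psi_2$ is flat on $Z$, the function $\mu$ is smooth and $\mu-1$ is flat on $Z$. $\Box$

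\head{Remark 1.}Condition (II) holds if $J$ has the form (\ref{gen}) on the complement of $Z$, however badly $\mu$ and $\Psi$ behave near $Z$. So for a tame structure satisfying (I), the irregular set is removable: a representation outside $Z$ implies a smooth one across $Z$.

\head{Remark 2.}If the Taylor series of $u,v,w$ at the origin have no common factor, then $\mu(0)\neq0$ in every smooth representation (\ref{gen}). In general a scalar factor of $J$ can be absorbed in $\mu$. So Theorem 1 also gives (\ref{gen}) for every smooth multiple of a tame structure satisfying (I) and (II).

\vspace{0.3cm}

Condition (I) asks for Taylor series that fit together along $Z$. For the following class this fitting is automatic.

\head{Definition 2.}{\it $J$ is of reduced analytic type if, in some smooth coordinates, the ideal of smooth germs $(u,v,w)$ is generated by analytic germs without common factor. A formal solution at $p$ is a pair of formal series $\hat\mu,\hat\Psi$ at $p$, with $\hat\mu(p)\neq0$, such that $\hat\mu\,d\hat\Psi$ is the Taylor series of $\omega$.}

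\vspace{0.3cm}

Such a structure is tame, and $\dim Z\le1$. Zeros of finite multiplicity are of this type. As in \cite{Mal}, we use {\it Godbillon--Vey sequences}. These are sequences of 1-forms $\omega_0=\omega,\omega_1,\dots$ such that the formal series $A=\sum t^k\omega_k$ satisfies $dA=A\wedge\partial_tA$, where $d$ acts on $x$ only. Equivalently,
\begin{equation}\label{GV}
d\omega_k=\sum_{i+j=k}(j+1)\,\omega_i\wedge\omega_{j+1},\qquad k\ge0 .
\end{equation}

\head{Lemma 4.}{\it {\bf a.} If the Taylor series of $\omega$ at $p$ has a Godbillon--Vey sequence of formal forms, there is a formal solution at $p$.

\noindent{\bf b.} If $J$ is tame, $\dim Z\le1$, and $\omega$ has a Godbillon--Vey sequence of smooth forms on one neighborhood of the origin, then (I) holds.}

\head{Proof.}On finite sums $m=\sum m_ke_k$, with function coefficients and symbols $e_0,e_1,\dots$, define a connection $D=\sum dx_i\,D_i$ by
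$$
De_k=\sum_{i+j=k}(i+1)\,\omega_j\,e_{i+1}.
$$
For $e=\sum t^ke_k$ this reads $De=A\,\partial_te$. Hence $D^2e=(dA-A\wedge\partial_tA)\,\partial_te=0$, and the operators $D_i$ commute. Note that $De_0=\omega\,e_1$.

{\bf a.} Put $\langle m\rangle=m_1(p)$ and $[m]=\sum_\alpha\langle D^\alpha m\rangle(x-p)^\alpha/\alpha!$. Then $\partial_i[m]=[D_im]$, and $[bm]=b[m]$ by the Leibniz rule. Thus $d[e_0]=[e_1]\,\omega$ and $[e_1](p)=1$.

{\bf b.} In a small closed ball, $Z$ consists of finitely many arcs that meet only at the origin. Along each arc we solve
$$
dc_k=\sum_{i+j=k}(i+1)\,c_{i+1}\,\omega_j,\qquad c_1(0)=1,\quad c_k(0)=0\ \ (k\ne1).
$$
Since $\omega_0=0$ on $Z$, the $k$-th equation involves only $c_1,\dots,c_k$. So the solution exists and is continuous on $Z$. Put $\langle m\rangle=\sum m_kc_k$. Then $d\langle m\rangle=\sum\langle D_im\rangle\,dx_i$ along the arcs.

Fix $m$ and let $F^\alpha=\langle D^\alpha m\rangle$. Join $p,q\in Z$ by an arc in $Z$ of length $\ell\le C|p-q|^\theta$, as in (F1). The derivative of $\sum_{|\beta|\le n}F^{\alpha+\beta}(x)(q-x)^\beta/\beta!$ along the arc telescopes and is $O(\ell^n)$. Therefore
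$$
F^\alpha(q)-\sum_{|\beta|\le n}F^{\alpha+\beta}(p)\frac{(q-p)^\beta}{\beta!}=O\big(|p-q|^{\theta(n+1)}\big).
$$
As $n$ is arbitrary, the $F^\alpha$ satisfy Whitney's conditions. They are thus the derivatives on $Z$ of a smooth function $[m]$. As in part a, $d[e_0]-[e_1]\,\omega$ is flat on $Z$, and $[e_1](0)=1$. $\Box$

\head{Theorem 2.}{\it A Poisson structure of reduced analytic type has the form (\ref{gen}) near the origin, with smooth $\mu,\Psi$, if and only if it satisfies (II) and has a formal solution at each irregular point near the origin.}

\head{Proof.}Necessity follows from Remark 2. For sufficiency, by Theorem 1 and Lemma 4 it is enough to construct a smooth Godbillon--Vey sequence.

By Nakayama's lemma, three of the analytic generators, say $a=(a_1,a_2,a_3)$, generate $(u,v,w)$; repetitions are allowed. Two generating triples of an ideal in a local ring differ by an invertible matrix. So $(w,v,u)=Qa$ with $Q$ smooth and invertible on a neighborhood $U$. We take $U$ so small that the complex zero set of $a$ has codimension at least two near $U$. Then the Taylor series of $u,v,w$ have no common factor at any point of $U$.

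Identify forms with vectors. The identity $(Qa)\times(QX)=\det Q\;Q^{-T}(a\times X)$ and (F4) give a division property: a smooth 2-form on $U$ equals $\omega\wedge\beta$ with smooth $\beta$ if it does so formally at every point of $U$.

Suppose that smooth $\omega_0,\dots,\omega_k$ on $U$ satisfy the equations (\ref{GV}) of index less than $k$. The equation of index $k$ has the form $(k+1)\,\omega\wedge\omega_{k+1}=R_k$, where $R_k$ is known. It suffices to solve it formally at an arbitrary $p\in U$. There is a formal solution $\hat\mu,\hat\Psi$ at $p$, by hypothesis if $p\in Z$ and by the Frobenius theorem otherwise.

For any formal series $\Theta=\hat\Psi+t/\hat\mu+O(t^2)$, the form $A^\Theta=d\Theta/\partial_t\Theta=\sum t^i\omega^\Theta_i$ satisfies (\ref{GV}), and $\omega^\Theta_0=\omega$. Suppose that $\omega^\Theta_i=\omega_i$ for $i<m$, where $1\le m\le k$. The equation of index $m-1$ gives $\omega\wedge(\omega_m-\omega_m^\Theta)=0$. As there is no common factor, $\omega_m-\omega_m^\Theta$ is a multiple of $\omega$. Adding $b\,t^{m+1}$ to $\Theta$ changes $A^\Theta$ by $-(m+1)\,b\,\hat\mu\,t^m\omega+O(t^{m+1})$. So we can choose $b$ to make $\omega^\Theta_m=\omega_m$. After $k$ such steps we have $R_k=(k+1)\,\omega\wedge\omega^\Theta_{k+1}$. The division property now gives a smooth $\omega_{k+1}$ on $U$. $\Box$

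\section*{3. Bi-Hamiltonian systems.}

Two Poisson structures $J,\tilde J$ are {\it compatible} if $J+\tilde J$ is a Poisson structure, that is, if $\omega\wedge d\tilde\omega+\tilde\omega\wedge d\omega=0$. When $\omega=\mu\,d\Psi$, the system $\dot x=J\nabla H$ is bi-Hamiltonian, with $\tilde\omega=-\mu\,dH$ and $\tilde H=\Psi$ \cite{AGZ}. Theorems 1 and 2 carry this construction across the irregular set. We now prove a converse: a compatible structure in general position produces the formal solutions.

\head{Definition 3.}{\it $J$ and $\tilde J$ are independent at $p$ if the Taylor series at $p$ of the three coefficients of $\omega\wedge\tilde\omega$ have no common factor.}

\vspace{0.3cm}

The form $\theta$ in the next proof is the connection form of the pair \cite{Cer}. For holomorphic pairs with $\theta$ holomorphic and closed, first integrals were obtained by Junca and Mol \cite{JM}. We do not assume $d\theta=0$.

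\head{Lemma 5.}{\it If $J$ and $\tilde J$ are compatible and independent at $p$, then $J$ has a formal solution at $p$.}

\head{Proof.}We work with formal series at $p$ and put $\Omega=\omega\wedge\tilde\omega$. By independence, a 2-form $\gamma$ with $\gamma\wedge\omega=\gamma\wedge\tilde\omega=0$ is a multiple of $\Omega$.

Localize at a prime element. Then $\omega,\tilde\omega$ extend to a basis $\omega,\tilde\omega,\zeta$ of the 1-forms. The two Jacobi equations give
$$
d\omega=a_1\Omega+a_2\,\zeta\wedge\omega,\qquad d\tilde\omega=a_3\Omega+a_4\,\zeta\wedge\tilde\omega,
$$
and compatibility means $a_2=a_4$. So $\theta=a_3\omega-a_1\tilde\omega+a_2\zeta$ satisfies
$$
d\omega=\theta\wedge\omega,\qquad d\tilde\omega=\theta\wedge\tilde\omega .
$$
These equations determine $\theta$ over the field of fractions. No prime occurs in its denominators, so its coefficients are formal series. Differentiation gives $d\theta\wedge\omega=d\theta\wedge\tilde\omega=0$. Hence $d\theta=\alpha\Omega$ for some series $\alpha$. Also $d\Omega=2\theta\wedge\Omega$.

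Say that $b$ has weight $k$ if $(db+kb\theta)\wedge\Omega=0$. Since $\alpha\Omega$ is closed, $\alpha$ has weight $2$. If $b$ has weight $k$, then $\gamma=(db+kb\theta)\wedge\tilde\omega$ equals $b'\Omega$ for some $b'$. Moreover
$$
d\gamma=(k-1)\,db\wedge\theta\wedge\tilde\omega=-(k-1)\,\theta\wedge\gamma,
$$
which says that $b'$ has weight $k+1$. We can therefore define $b_2=-\alpha/2$, and $b_3,b_4,\dots$ by
$$
(db_k+kb_k\theta)\wedge\tilde\omega=(k+1)\,b_{k+1}\,\Omega .
$$
Put $b=\sum_{k\geq2}b_kt^k$ and $A=\omega-t\theta+b\,\tilde\omega$. Then
$$
dA-A\wedge\partial_tA=(db+t\,\partial_tb\;\theta)\wedge\tilde\omega-(\partial_tb+t\alpha)\,\Omega=0 .
$$
Lemma 4a gives the result. $\Box$

\head{Theorem 3.}{\it A Poisson structure $J$ of reduced analytic type has the form (\ref{gen}) near the origin if and only if it satisfies (II) and is compatible with a smooth Poisson structure independent of it at the origin. If $J$ is analytic, (II) can be omitted, and $\mu,\Psi$ can be taken analytic.}

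\head{Proof.}Independence is an open condition on $p$. Indeed, it holds at $p$ exactly when, on some plane through $p$, the coefficients of $\omega\wedge\tilde\omega$ generate an ideal of finite codimension. This codimension is upper semicontinuous when $p$ and the plane are translated. So Lemma 5 gives a formal solution at every point near the origin, and Theorem 2 applies.

Conversely, let $\omega=\mu\,d\Psi$, and let $\hat\Psi$ be the Taylor series of $\Psi$ at the origin. Its partial derivatives have no common factor. Choose a constant vector $a$ with $\partial_a\hat\Psi\neq0$. This series has finitely many prime factors. Each of them divides $\partial_b\hat\Psi$ only for $b$ in a proper subspace. So $\partial_a\hat\Psi$ and $\partial_b\hat\Psi$ are coprime for generic $b$. Let $\ell$ be a nonzero linear function vanishing on $a$ and $b$. Then $\tilde\omega=\mu\,d\ell$ is compatible with $\omega$ and independent of it at the origin.

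If $J$ is analytic, Malgrange's theorem \cite{Mal} turns the formal solution at the origin into a holomorphic function $\lambda$ with $\lambda(0)=1$ and $d(\lambda\omega)=0$. On the real domain, the real part of $\lambda$ has the same properties. $\Box$

\section*{4. Examples.}

\head{Example 2.}Let $\Psi_0$ be any nonconstant analytic function with a critical point at the origin. For instance, $\Psi_0=x_1^2x_2x_3$ has a critical plane and a critical line. Alternatively, let
$$
\Psi_0=x_1x_2(x_1+x_2)\big(x_1+c(x_3)\,x_2\big),
$$
where $c$ is an arbitrary smooth function with $c(0)\neq0,1$. Every Poisson structure that agrees with $d\Psi_0$ to infinite order on the critical set is tame, by Example 1, and satisfies (I). By Theorem 1 it has the form (\ref{gen}) with $\mu(0)\neq0$ exactly when it has no closed transversal near the origin.

\head{Example 3.}The Lotka--Volterra structure considered in \cite{AGZ} is
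$$
\omega=-x_2x_3\,dx_1-bc\,x_1x_3\,dx_2+c\,x_1x_2\,dx_3,\qquad bc\ne0 .
$$
It is of reduced analytic type, and $Z$ is the union of the axes. A formal solution at $p\in Z$ forces $d\omega(p)=0$. Since
$$
d\omega=(1-bc)\,x_3\,dx_1\wedge dx_2+(1+c)\,x_2\,dx_1\wedge dx_3+c(1+b)\,x_1\,dx_2\wedge dx_3,
$$
the form (\ref{gen}) holds only for $b=c=-1$, when $\omega=-d(x_1x_2x_3)$. For all other parameters, Theorem 3 shows that no compatible structure is independent of $J$ at the origin.

\head{Example 4.}Condition (II) does not follow from (I). We use a classical flat perturbation (compare \cite{Mou1,DZ}). Let $\vartheta$ be the polar angle in the $(x_1,x_2)$-plane, and put
$$
\Psi_0=x_3(x_1^2+x_2^2),\qquad \omega=d\Psi_0+e^{-1/\Psi_0^2}\,d\vartheta .
$$
The second term is smooth and flat on $\{\Psi_0=0\}$, and (\ref{jac}) holds. The structure is of reduced analytic type and satisfies (I). But the circles $x_1^2+x_2^2={\rm const}$, $x_3={\rm const}\ne0$ are closed transversals. With $\Psi_0=x_1^2+x_2^2$ instead, every leaf is a spiral times an interval. So (II) cannot be replaced by the absence of holonomy of the leaves.

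\head{Example 5.}Tameness cannot be omitted from Theorem 1. The form
$$
\omega=e^{-1/(x_1^2+x_2^2)}\,(2x_2\,dx_1+x_1\,dx_2)
$$
satisfies (I) with $\Psi_0=0$. It satisfies (II), because $x_1|x_1|x_2$ increases strictly along positive transversals. Suppose that $\omega=\mu\,d\Psi$. For small $b>0$ and $0<t<1$, the points $(b,bt^2,0)$ and $(bt,b,0)$ lie on one leaf, so $\Psi$ has the same value at both. Differentiation at $t=0$ gives $\partial_1\Psi(0,b,0)=0$. This is impossible, since $\omega$ is a nonzero multiple of $dx_1$ at that point.

\head{Example 6.}In Theorem 2 it is not enough to require that the Taylor series at the origin have no common factor. Let $\sigma,\sigma_1$ be smooth functions with values in $[0,1]$, supported in $(1,2)$, with $\sigma=1$ near the support of $\sigma_1$ and $\sigma_1(3/2)=1$. Put $\varepsilon_n=e^{-8^n}$ and
$$
\varepsilon(x_3)=\sum_{n\ge1}\varepsilon_n\,\sigma(2^nx_3),\qquad
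a(x_3)=e^{-1/x_3^2}\Big(1-\sum_{n\ge1}(1-\varepsilon_n^2)\,\sigma_1(2^nx_3)\Big).
$$
Both functions are smooth and flat at $0$, and $a>0$ for $x_3\neq0$. With $P=x_1^2+x_2^2+a$ and $Q=x_1^2+2x_2^2+a$, define
$$
\omega=(1+\varepsilon)\,Q\,dP+(1-\varepsilon)\,P\,dQ+\varepsilon'\,PQ\ln(P/Q)\,dx_3 .
$$
On the $n$-th piece of the support of $\varepsilon'$ we have $P,Q\ge e^{-4^n}$. Hence the last term is smooth and flat on $x_3=0$.

Outside the origin,
$$
\omega=(Q/P)^\varepsilon\,d\Phi,\qquad \Phi=P^{1+\varepsilon}Q^{1-\varepsilon}.
$$
This gives (\ref{jac}), condition (II), and formal solutions away from the origin. At the origin the Taylor series is $d\big((x_1^2+x_2^2)(x_1^2+2x_2^2)\big)$, whose coefficients have no common factor.

Suppose that $\omega=\mu\,d\Psi$. Then $\mu(0)\ne0$, and $\zeta=\ln|\mu|-\varepsilon\ln(Q/P)$ satisfies $d\zeta\wedge d\Phi=0$ outside the origin. In the plane $x_3=\frac32\,2^{-n}$ we have $\varepsilon=\varepsilon_n$, $a\le\varepsilon_n^2$ and
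$$
\ln\Phi=2\ln a+\frac{2x_1^2+(3-\varepsilon)x_2^2}{a}+\cdots,\qquad \ln\frac QP=\frac{x_2^2}{a}+\cdots .
$$
The terms of degree at most two in $d\zeta\wedge d\Phi=0$ give $(3-\varepsilon)\,\partial_1^2\zeta=2\,\partial_2^2\zeta$ at $x_1=x_2=0$. That is,
$$
(3-\varepsilon)\,\partial_1^2\ln|\mu|-2\,\partial_2^2\ln|\mu|=-4\varepsilon/a .
$$
The right side is unbounded as $n\to\infty$, which contradicts the smoothness of $\mu$.

\begin{center}
{\footnotesize
\begin{tabular}{llllll}
\hline
structure & irregular set & tame & (I) & (II) & form (\ref{gen})\\
\hline\hline
Example 2 & points, curves, surfaces & yes & yes & & iff (II)\\
Example 3, $b=c=-1$ & three lines & yes & yes & yes & yes\\
Example 3, other $b,c$ & three lines & yes & no & & no\\
Example 4 & line & yes & yes & no & no\\
Example 5 & line & no & yes & yes & no\\
Example 6 & part of a line & no & pointwise & yes & no\\
\hline\hline
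\end{tabular}}
\end{center}

\noindent{\bf Table.} The conditions of Theorem 1 in the examples. ``Pointwise'' means that a formal solution exists at each irregular point.

\section*{5. Conclusion}

For tame Poisson structures in $\R^3$ we have determined when the form $\mu\nabla\Psi$, with $\mu\neq0$, extends smoothly across the irregular set. The only obstructions are the Taylor series along that set and closed transversals. This takes the smooth theory from zeros of finite multiplicity to irregular curves and surfaces with arbitrary analytic singularities. For structures of reduced analytic type the first obstruction can be tested point by point, and it vanishes when there is an independent compatible structure.

Two questions remain open. We do not know whether, in Theorem 2, a formal solution at the origin alone suffices. For structures with a common factor, representations in which $\mu$ vanishes are covered only by the sufficient condition of Remark 2.

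\end{document}
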